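\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\R{{\mathbf R}}
\def\e{\varepsilon}
\def\dimp{{\rm dim}_{_{\rm P}}}
\def\Dim{{\rm Dim}}
\def\Pim{\hbox{${\rm P}$-$\dim$}}
\def\PP{\mathcal{P}^{\alpha,s}}
\def\supp{\operatorname{supp}}

\begin{document}

\title[Packing-Dimension Profiles]{Packing-Dimension Profiles\\
    without Fractional Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    Khoshnevisan and Xiao (2008) showed that the packing dimension
    profiles $\Dim_s$ of Falconer and Howroyd (1997) and $\Pim_s$ of
    Howroyd (2001) agree on analytic subsets of $\R^N$ for every real
    $s>0$. Their argument passes through the images of fractional
    Brownian motion and a subset theorem for Howroyd's packing measures.

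    We give a short deterministic proof that starts from the two
    definitions and uses no earlier result on dimension profiles. It
    rests on the observation that an upper bound on potentials survives,
    with no loss, when one averages probability measures that live on
    small and distant balls.
\end{abstract}

\maketitle

\section{Introduction}

The packing dimension $\dimp$ of Tricot (1982) can drop under almost all
orthogonal projections, by an amount that the packing dimension of the
set does not determine; see J\"arvenp\"a\"a (1994). Falconer and Howroyd
(1997) identified the typical value. They used potentials of measures to
define a \emph{packing dimension profile} $\Dim_sE$ for each $s>0$, and
showed that almost every $m$-dimensional projection of an analytic set
$E\subseteq\R^N$ has packing dimension $\Dim_mE$.

Howroyd (2001) built a second profile, $\Pim_sE$, out of weighted
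packings. Both are defined in Section \ref{sec:profile}. He proved that
$\Pim_sE\ge\Dim_sE$, with equality when $s$ is an integer or $s\ge N$,
and asked about the remaining values of $s$. Khoshnevisan and Xiao (2008)
settled the question as follows.

\begin{theorem}\label{th:main}
    If $E\subseteq\R^N$ is analytic and $s>0$, then $\Pim_sE=\Dim_sE$.
\end{theorem}

Their proof computes the packing dimension of the image of $E$ under
fractional Brownian motion in terms of $\Pim_s$, and compares the answer
with the formula of Xiao (1997) in terms of $\Dim_s$. Besides Xiao's
theorem, it needs Howroyd's inequality, his energy formula for box
dimension profiles, and his theorem on compact subsets of sets of
non-$\sigma$-finite measure (Howroyd, 2001, Theorem 22). Later work has
quoted these results. Khoshnevisan, Schilling and Xiao (2012) invoke
Theorem \ref{th:main} in their study of L\'evy processes. Falconer
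(2017, Section 3), who simplified much of the theory by means of
capacities, relies on Howroyd's subset theorem to pass from compact sets
to Borel sets. We know of no earlier direct proof of Theorem
\ref{th:main}.

The purpose of this note is to give one. We construct the measure that
the definition of $\Dim_sE$ asks for. Write
\begin{equation}\label{Eq:F}
    \psi_s(x):=\min\left(1\,,|x|^{-s}\right)
    \quad\text{and}\quad
    F_s^\mu(x\,,r):=\int\psi_s\left(\frac{x-y}{r}\right)\mu(dy).
\end{equation}

\begin{theorem}\label{th:measure}
    Suppose $E\subseteq\R^N$ is analytic, $s>0$, and $0<t<\Pim_sE$. Then
    some Borel probability measure $\mu$, whose support is a compact
    subset of $E$, satisfies
    \begin{equation}\label{Eq:goal}
        \liminf_{r\downarrow0}\frac{F_s^\mu(x\,,r)}{r^t}=0
        \qquad\text{for every $x\in\supp\mu$}.
    \end{equation}
\end{theorem}

The measure is obtained by splitting atoms repeatedly. Cantor-type
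constructions inside analytic sets are familiar in the theory of packing
measures; see Haase (1986) and Joyce and Preiss (1995). The apparent
obstacle here is the long tail of $\psi_s$, through which each piece of
the measure feels all of the others, at a scale that differs from piece
to piece. Lemma \ref{Lem:glue} removes the obstacle: a unit mass far away
never contributes more to the potential than a unit mass nearby. The
other steps are versions of standard arguments, which we credit as they
arise and prove in full.

Section \ref{sec:profile} contains the definitions, and Section
\ref{sec:proof} the proofs of both theorems. In Section \ref{sec:cor} we
recover a subset theorem and the formula for fractional Brownian motion
as consequences.

Throughout, $s>0$ is fixed, $B(x\,,r)$ is the open ball in $\R^N$, and
$\sup\varnothing:=0$. A set is \emph{analytic} if it is a continuous
image of a complete separable metric space.

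\section{Dimension Profiles}\label{sec:profile}

We state the definitions in the form used by Khoshnevisan and Xiao
(2008), from whom we also take the numbering of Howroyd's results.

\subsection{The Profile Defined by Measures}
For a nonzero finite Borel measure $\mu$ on $\R^N$, Falconer and Howroyd
(1997) set
\begin{equation}
    \Dim_s\mu:=\sup\left\{t\ge0:\ \liminf_{r\downarrow0}
    \frac{F_s^\mu(x\,,r)}{r^t}=0\ \text{ for $\mu$-a.a.\ $x$}\right\}.
\end{equation}
Then $\Dim_sE$ is the supremum of $\Dim_s\mu$ over those $\mu$ whose
support is a compact subset of $E$.

\subsection{The Profile Defined by Packings}
A \emph{$(\psi_s\,,\delta)$-packing} of $A\subseteq\R^N$ consists of
weights $w_i\ge0$, points $x_i\in A$, and radii $r_i\in(0\,,\delta]$,
for $i=1,2,\ldots$, such that
\begin{equation}\label{Eq:packing}
    \sum_j w_j\,\psi_s\left(\frac{x_i-x_j}{r_j}\right)\le1
    \qquad\text{for all $i$}.
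\end{equation}
Finite families are included, since a point may be repeated with weight
zero. For $\alpha>0$, Howroyd (2001) sets
\begin{equation}
    \PP_0(A):=\lim_{\delta\downarrow0}\,\sup\sum_i w_i(2r_i)^\alpha,
\end{equation}
where the supremum is over all $(\psi_s\,,\delta)$-packings of $A$, and
then
\begin{gather}
    \PP(A):=\inf\left\{\sum_{k=1}^\infty\PP_0(A_k):\
        A\subseteq\bigcup_{k=1}^\infty A_k\right\},\\
    \Pim_sA:=\inf\left\{\alpha>0:\ \PP(A)=0\right\}.
\end{gather}
By its definition, $\PP$ is monotone and countably subadditive, and
$\PP\le\PP_0$.

\subsection{Two Properties of the Kernel}
First, $\psi_s(x)$ is a non-increasing function of $|x|$. In particular,
$F_s^\mu(x\,,r)$ is non-decreasing in $r$. Second,
\begin{equation}\label{Eq:shift}
    \psi_s(x)\le2^s\,\psi_s(y)\qquad\text{whenever $|x-y|\le1$},
\end{equation}
because $\psi_s(x)=\max(1\,,|x|)^{-s}$ and
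$\max(1\,,|y|)\le2\max(1\,,|x|)$ for such $x$ and $y$.

\section{Proofs of Theorems \ref{th:main} and \ref{th:measure}}
\label{sec:proof}

Fix $t>0$ until the proof of Theorem \ref{th:measure} is complete. Call
a finitely supported probability measure $\nu$ \emph{$\delta$-spread} if
each atom $a$ of $\nu$ has a radius $r=r(a)\in(0\,,\delta]$ for which
\begin{equation}\label{Eq:spread}
    F_s^\nu(a\,,r)\le\delta\,r^t.
\end{equation}

We need three lemmas. The first supplies spread measures. It uses the
dyadic sorting of radii by which one usually compares packing premeasure
with box dimension (Tricot, 1982).

\begin{lemma}\label{Lem:exist}
    If $\alpha>t$ and $\PP(A)>0$, then for every $\delta>0$ there is a
    $\delta$-spread measure whose atoms lie in $A$.
\end{lemma}

\begin{proof}
    Suppose there is none for some $\delta$. Let $(w_i\,,x_i\,,r_i)$ be a
    $(\psi_s\,,\eta)$-packing of $A$ with $\eta\le\delta$, and let
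    $r=2^{-k}\le\eta$. Consider a finite set $J$ of indices such that
    $r\le r_j<2r$ for all $j\in J$ and $W:=\sum_{j\in J}w_j>0$. Let $\nu$
    be the probability measure that puts mass $w_j/W$ at $x_j$ for each
    $j\in J$. Since $r\le r_j$, \eqref{Eq:packing} gives
    $F_s^\nu(x_i\,,r)\le1/W$ for all $i\in J$. As $\nu$ is not
    $\delta$-spread, $1/W>\delta r^t$.

    Hence the indices with $2^{-k}\le r_j<2^{-k+1}$ have total weight at
    most $\delta^{-1}2^{kt}$, and
    \begin{equation}
        \sum_i w_i(2r_i)^\alpha\le\frac{4^\alpha}{\delta}
        \sum_{k:\,2^{-k}\le\eta}2^{-k(\alpha-t)}.
    \end{equation}
    The right-hand side tends to zero with $\eta$. Thus $\PP_0(A)=0$,
    which contradicts $\PP(A)>0$.
\end{proof}

The second lemma is the key step.

\begin{lemma}\label{Lem:glue}
    Suppose $a_1,\ldots,a_k\in\R^N$ are at mutual distances at least
    $4\e$, and $\nu_i$ is a $\delta$-spread measure on $B(a_i\,,\e)$ for
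    each $i$. Then every convex combination $\nu$ of
    $\nu_1,\ldots,\nu_k$ is $\delta$-spread.
\end{lemma}

\begin{proof}
    An atom $x$ of $\nu$ is an atom of some $\nu_i$. All of the mass of
    $\nu_i$ lies within distance $2\e$ of $x$, whereas for $j\ne i$ all
    of the mass of $\nu_j$ lies at distance at least $2\e$. Both are
    probability measures, so for every $r>0$,
    \begin{equation}
        F_s^{\nu_j}(x\,,r)\le\min\left(1\,,(r/2\e)^s\right)
        \le F_s^{\nu_i}(x\,,r).
    \end{equation}
    Averaging gives $F_s^\nu(x\,,r)\le F_s^{\nu_i}(x\,,r)$. So the radius
    that serves $x$ for $\nu_i$ also serves it for $\nu$.
\end{proof}

The third lemma is the only place where analyticity enters. It is the
usual removal of small open sets, carried out in the parameter space.
Compare Solecki (1994) and, for compact $E$, Falconer (2017, Section 3).

\begin{lemma}\label{Lem:prune}
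    If $E$ is analytic and $\PP(E)>0$, then there are a nonempty complete
    metric space $(Y,\rho)$ and a $1$-Lipschitz map $f:Y\to E$ such that
    $\PP(f(V))>0$ for every nonempty open $V\subseteq Y$.
\end{lemma}

\begin{proof}
    Write $E=f(Y_0)$, where $f$ is continuous and $(Y_0\,,\rho_0)$ is
    complete and separable. The metric
    $\rho(y\,,y'):=\rho_0(y\,,y')+|f(y)-f(y')|$ is complete, gives the
    same topology, and makes $f$ $1$-Lipschitz.

    Let $U$ be the union of all open $G\subseteq Y_0$ with
    $\PP(f(G))=0$. By separability, countably many of these sets cover
    $U$, so $\PP(f(U))=0$. Therefore the closed set $Y:=Y_0\setminus U$
    is nonempty. If an open set $G$ meets $Y$, then $\PP(f(G))>0$. Since
    $f(G)\subseteq f(G\cap Y)\cup f(U)$, it follows that
    $\PP(f(G\cap Y))>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:measure}]
    Choose $\alpha\in(t\,,\Pim_sE)$. Then $\PP(E)>0$, and Lemma
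    \ref{Lem:prune} provides $Y$ and $f$. We construct maps
    $\xi_n:[0\,,1)\to Y$, for $n\ge1$, with the following properties:
    \begin{enumerate}
        \item[(i)] $[0\,,1)$ is partitioned into finitely many half-open
            intervals on which $\xi_n$ is constant, and
            $g_n:=f\circ\xi_n$ takes different values on different
            intervals;
        \item[(ii)] the image $\mu_n$ of Lebesgue measure under $g_n$ is
            $(1/n)$-spread.
    \end{enumerate}
    Let $\xi_1$ be constant; a point mass is $1$-spread, with radius
    $1$. Put $\e_0:=1$.

    Suppose $\xi_n$ takes the values $y_1,\ldots,y_k$ on its intervals
    $I_1,\ldots,I_k$. The atoms $a_i:=f(y_i)$ of $\mu_n$ are distinct and
    have radii $r(a_i)\le1/n$ as in \eqref{Eq:spread}. Choose $\e_n>0$ so
    that
    \begin{equation}\label{Eq:eps}
        2\e_n\le\e_{n-1},\qquad 4\e_n\le r(a_i),\qquad
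        4\e_n\le|a_i-a_j|\qquad\text{for all $i$ and all $j\ne i$}.
    \end{equation}
    Let $V_i\subseteq Y$ be the open ball of radius $\e_n$ about $y_i$.
    By Lemma \ref{Lem:exist} there is a $1/(n+1)$-spread measure $\nu_i$
    on $f(V_i)\subseteq B(a_i\,,\e_n)$. Cut $I_i$ into half-open
    intervals, one of length $|I_i|\,\nu_i\{b\}$ for each atom $b$ of
    $\nu_i$. On that interval let $\xi_{n+1}$ equal a fixed point of
    $V_i\cap f^{-1}\{b\}$. Then (i) holds for $n+1$ because the balls
    $B(a_i\,,\e_n)$ are disjoint. Also $\mu_{n+1}=\sum_i|I_i|\,\nu_i$, so
    (ii) holds by Lemma \ref{Lem:glue}.

    By construction, $\rho(\xi_{n+1}\,,\xi_n)\le\e_n$ everywhere. Hence
    $\xi_n$ converges uniformly to a map $\xi:[0\,,1)\to Y$, and the
    Borel function $g:=f\circ\xi$ satisfies
    \begin{equation}\label{Eq:close}
        |g(u)-g_n(u)|\le\rho\left(\xi(u)\,,\xi_n(u)\right)\le2\e_n
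        \qquad\text{for all $u$ and $n$}.
    \end{equation}
    Let $\mu$ be the image of Lebesgue measure under $g$. By
    \eqref{Eq:close} the range of $\xi$ is totally bounded, so its
    closure $C$ in $Y$ is compact. Thus $\supp\mu$ is contained in the
    compact set $f(C)\subseteq E$.

    Now let $x\in\supp\mu$ and $n\ge1$. By \eqref{Eq:close}, some atom
    $a$ of $\mu_n$ satisfies $|x-a|\le2\e_n$. Let $r\le1/n$ be its
    radius. For every $u$, the vectors $x-g(u)$ and $a-g_n(u)$ differ by
    at most $4\e_n\le r$. Therefore \eqref{Eq:shift} yields
    \begin{equation}\begin{split}
        F_s^\mu(x\,,r)
        &=\int_0^1\psi_s\left(\frac{x-g(u)}{r}\right)du\\
        &\le2^s\int_0^1\psi_s\left(\frac{a-g_n(u)}{r}\right)du
        =2^sF_s^{\mu_n}(a\,,r)\le\frac{2^s}{n}\,r^t.
    \end{split}\end{equation}
    Let $n\to\infty$ to obtain \eqref{Eq:goal}.
\end{proof}

The opposite inequality is due to Howroyd (2001, Corollary 32). To keep
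the proof self-contained we derive it from the next lemma. The
discretization used here resembles the one in Section 4 of Khoshnevisan
and Xiao (2008).

\begin{lemma}\label{Lem:easy}
    If $0<\alpha<\Dim_s\mu$ and $\PP(A)<\infty$, then $A$ is $\mu$-null.
\end{lemma}

\begin{proof}
    The set $A$ is covered by countably many sets of finite
    $\PP_0$-premeasure, so we may assume that $\PP_0(A)<\infty$. Choose
    $t>\alpha$ such that
    \begin{equation}\label{Eq:ae}
        \liminf_{r\downarrow0}r^{-t}F_s^\mu(x\,,r)=0
        \qquad\text{for $\mu$-a.a.\ $x$},
    \end{equation}
    and put $A_r:=\{x\in A:\ F_s^\mu(x\,,r)\le r^t\}$.

    Partition $\R^N$ into half-open cubes of diameter $r$, and let $Q_j$
    be those that meet $A_r$. Pick $x_j\in Q_j\cap A_r$ and set
    $w_j:=2^{-s}r^{-t}\mu(Q_j)$. By \eqref{Eq:shift}, for every $i$,
    \begin{equation}\begin{split}
        \sum_jw_j\,\psi_s\left(\frac{x_i-x_j}{r}\right)
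        &\le r^{-t}\sum_j\int_{Q_j}\psi_s\left(\frac{x_i-y}{r}\right)
            \mu(dy)\\
        &\le r^{-t}F_s^\mu(x_i\,,r)\le1.
    \end{split}\end{equation}
    So $(w_j\,,x_j\,,r)$ is a $(\psi_s\,,r)$-packing of $A$, and
    $\sum_jw_j(2r)^\alpha\le\PP_0(A)+1$ for all small $r$. In other
    words, $A_r$ lies in the Borel set $\bigcup_jQ_j$, whose
    $\mu$-measure is $O(r^{t-\alpha})$ as $r\downarrow0$.

    By the Borel--Cantelli lemma, each $x\in A$ outside a $\mu$-null set
    satisfies $F_s^\mu(x\,,2^{-k})>2^{-kt}$ for all large $k$.
    Monotonicity in $r$ then gives
    $\liminf_{r\downarrow0}r^{-t}F_s^\mu(x\,,r)\ge2^{-t}$. By
    \eqref{Eq:ae}, such points also form a $\mu$-null set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
    Both profiles are nonnegative. If $0<t<\Pim_sE$, then Theorem
    \ref{th:measure} gives $\Dim_sE\ge t$. Hence $\Dim_sE\ge\Pim_sE$.
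    If $0<\alpha<\Dim_sE$, then $\alpha<\Dim_s\mu$ for some $\mu$ with
    $\mu(E)>0$, and Lemma \ref{Lem:easy} gives $\PP(E)=\infty$. Hence
    $\Pim_sE\ge\Dim_sE$.
\end{proof}

\section{Two Consequences}\label{sec:cor}

The first is the dimension form of Howroyd's subset theorem, which was an
ingredient of the earlier proof.

\begin{corollary}
    If $E\subseteq\R^N$ is analytic and $0<t<\Pim_sE$, then $E$ has a
    nonempty compact subset $D$ such that $\Pim_s(D\cap G)\ge t$ for
    every open set $G$ that meets $D$.
\end{corollary}

\begin{proof}
    Take $D:=\supp\mu$, with $\mu$ from Theorem \ref{th:measure}. Then
    $\Dim_s\mu\ge t$ and $\mu(D\cap G)>0$. By Lemma \ref{Lem:easy},
    $\PP(D\cap G)=\infty$ for all $\alpha\in(0\,,t)$.
\end{proof}

The second is Theorem 1.2 of Khoshnevisan and Xiao (2008), from which
they deduced Theorem \ref{th:main}.

\begin{corollary}
    Let $X:\R^N\to\R^d$ be a fractional Brownian motion with Hurst
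    parameter $H\in(0\,,1)$, and let $E\subseteq\R^N$ be analytic. Then
    $\dimp X(E)=H^{-1}\,\Pim_{Hd}E$ almost surely.
\end{corollary}

\begin{proof}
    Under these hypotheses, Xiao (1997) proved that
    $\dimp X(E)=H^{-1}\,\Dim_{Hd}E$ almost surely. Apply Theorem
    \ref{th:main} with $s=Hd$.
\end{proof}

\end{document}
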